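# Let the automata read the separator: a short proof of deterministic and game separability on infinite trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente and Skrzypczak proved that separability of two regular languages of infinite trees by a deterministic or game automaton is decidable in EXPTIME, with or without a prescribed set of priorities, and that separators of exponential size suffice. Their proof designs and analyses four separability games. We give one short proof for all four cases. A one-line formula turns the input automata into an alternating automaton that reads a candidate and accepts it exactly when it is a separator. With prescribed priorities, separability is therefore just nonemptiness of an alternating automaton. A second lemma shows that the priorities can always be prescribed. We also prove the classical emptiness theorem that we use, so the only results taken on trust are positional determinacy, determinisation of word automata, and an algorithm for parity games.

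## 1. Introduction

An automaton $\mathcal S$ is a *separator* for $\mathcal A,\mathcal B$ if $L(\mathcal A)\subseteq L(\mathcal S)$ and $L(\mathcal S)\cap L(\mathcal B)=\emptyset$.

**Theorem 1** (Clemente and Skrzypczak [1]). *Let $\mathcal A,\mathcal B$ be nondeterministic parity tree automata, and let $C$ be either a nonempty finite subset of $\mathbb N$ or $\mathbb N$ itself. Let $N$ be the size of the input, including the alphabet and, if it is finite, $C$.*

*One can decide in time $2^{\mathrm{poly}(N)}$ whether some deterministic automaton with priorities in $C$ is a separator, and likewise for game automata. In each case, if such a separator exists, there is one with $2^{\mathrm{poly}(N)}$ states and $\mathrm{poly}(N)$ priorities.*

**Previous work.** Niwiński and Walukiewicz solved the membership problem for deterministic languages, with and without prescribed priorities [9, 10]. Their path closure also gives deterministic separability for $C=\mathbb N$. Facchini, Murlak and Skrzypczak solved membership for game languages with $C=\mathbb N$ [3].

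To my knowledge, the only proof of the whole of Theorem 1 is the one in [1]. For each of the four cases it introduces a game in which one player builds a separator together with "selectors" that certify it. Each game has its own soundness proof, completeness proof and complexity analysis.

**What is new.** The contribution is the proof, which rests on two statements.

1. *The separators form the language of a small automaton* (Lemma 4). For finite $C$, an alternating automaton with polynomially many states accepts exactly the separators with priorities in $C$. The deterministic and game cases differ only in its alphabet.
2. *The priorities can be chosen in advance* (Lemma 5). There is a set $C_{\mathcal A}$ of polynomially many priorities, depending only on $\mathcal A$, with the following property. Whenever $L(\mathcal A)\subseteq L(\mathcal S)$ for a deterministic or game automaton $\mathcal S$, some automaton of the same kind with priorities in $C_{\mathcal A}$ recognises a language between the two.

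The first statement reduces the case of finite $C$ to a textbook problem. The second reduces $C=\mathbb N$ to finite $C$. Section 7 compares the two proofs and credits the ideas used.

## 2. Preliminaries

### Tree automata

A *tree* is a map $t:\{0,1\}^*\to\Sigma$. Put $X=\Sigma\times\{0,1\}$. The *path* of $t$ along a branch $d_0d_1\cdots$ is the word $(t(\varepsilon),d_0)(t(d_0),d_1)\cdots\in X^\omega$. A bounded sequence of natural numbers is *even* if the largest number occurring infinitely often in it is even, and *odd* otherwise.

A nondeterministic parity tree automaton $\mathcal A=(Q,q_I,\Delta,\Omega)$ has transitions $\Delta\subseteq Q\times\Sigma\times Q\times Q$ and priorities $\Omega:Q\to\mathbb N$. A run on $t$ is a map $\rho:\{0,1\}^*\to Q$ with $\rho(\varepsilon)=q_I$ and $(\rho(u),t(u),\rho(u0),\rho(u1))\in\Delta$ for all $u$. It is accepting if the priorities along every branch form an even sequence.

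We assume that $\mathcal A$ and $\mathcal B$ are *trim*: for every transition $(q,a,q_0,q_1)$, each of $q_0,q_1$ accepts some tree. Other transitions occur in no accepting run. They can be found and deleted in exponential time by solving the usual emptiness parity game, using (F3) below.

### Game automata

A *machine* with outputs in $\Gamma$ has a finite set of states, an initial state $s_I$, a successor $s\cdot x$ for every state $s$ and every $x\in X$, and an output $\lambda(s)\in\Gamma$ for every state.

A *game automaton* $\mathcal S$ is a machine whose output at $s$ consists of a priority $c_s\in\mathbb N$ and a map $\mu_s:\Sigma\to\{\wedge,\vee\}$. The values of $\mu_s$ are called *modes*. The automaton is *deterministic* if all modes are $\wedge$. Forgetting the modes leaves a deterministic parity word automaton, whose language we denote by $W(\mathcal S)\subseteq X^\omega$.

Acceptance of a tree $t$ is defined by a game between Eve and Adam, which starts at the root in state $s_I$. At a node $u$ with label $a$, in state $s$, a direction $d$ is chosen by Eve if $\mu_s(a)=\vee$ and by Adam if $\mu_s(a)=\wedge$. Play continues at $ud$ in state $s\cdot(a,d)$. Eve wins if the resulting path is in $W(\mathcal S)$. The language $L(\mathcal S)$ consists of the trees on which she has a winning strategy.

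This is the model of [1] in different notation. There, mode $\wedge$ is written as one transition $(s,a,s_0,s_1)$, and mode $\vee$ as two transitions $(s,a,s_0,\top)$ and $(s,a,\top,s_1)$, where $\top$ accepts every tree. Runs are then Eve's strategies. (The state $\top$ can take any even priority in $C$. If $C$ has none, only the empty language is recognised under either convention.)

### Three classical facts

We describe games in rounds. An intermediate position records the moves made so far in the round and does not affect the winning condition. A player who cannot move loses. A *positional* strategy prescribes a move at every position where its player can move, depending only on that position.

A *Rabin condition* with pairs $(E_1,F_1),\dots,(E_k,F_k)$ requires that, for some $j$, the set $E_j$ is visited infinitely often and $F_j$ only finitely often. Its negation is a *Streett condition*. A parity condition with $k$ priorities is both a Rabin and a Streett condition with at most $k$ pairs. A disjunction of Rabin conditions is a Rabin condition.

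- **(F1)** [5, 14] Consider a game on a countable, finitely branching graph in which Eve's objective is a Rabin condition. Either Eve has a positional winning strategy or Adam has a winning strategy.
- **(F2)** [11, 13] A nondeterministic Streett word automaton with $n$ states and $k\ge1$ pairs has an equivalent deterministic parity automaton with $2^{\mathrm{poly}(n,k)}$ states and priorities bounded by $O(nk)$. It can be computed in time polynomial in this state bound and the size of the alphabet.
- **(F3)** [4, 14] A parity game with $v$ positions and $h$ priorities can be solved, and a positional winning strategy computed, in time $v^{O(h)}$.

Let $\overline{\mathcal S}$ be $\mathcal S$ with the modes swapped and all priorities increased by one. This exchanges the roles of the players, so by (F1) the language $L(\overline{\mathcal S})$ is the complement of $L(\mathcal S)$.

We use (F2) in the following form. Let $P$ be a set of $n$ states with an initial state $p_I$. A *thread* of a sequence $R_0R_1\cdots$ of binary relations on $P$ is an infinite sequence $p_0p_1\cdots$ with $p_0=p_I$ and $(p_i,p_{i+1})\in R_i$ for all $i$. Threads are the runs of an $n$-state word automaton whose letters are relations. So, for any Streett condition on $P$, a deterministic parity automaton with the bounds of (F2) recognises the property "some thread satisfies the condition".

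## 3. The inclusion game

Let $\mathcal S$ be a game automaton. The game $G(\mathcal A,\mathcal S)$ starts at $(s_I,q_I)$. A round from $(s,q)$ goes as follows.

1. Adam chooses a transition $(q,a,q_0,q_1)\in\Delta$.
2. A direction $d$ is chosen, by Eve if $\mu_s(a)=\vee$ and by Adam if $\mu_s(a)=\wedge$.
3. Play moves to $(s\cdot(a,d),\,q_d)$.

The pairs $(a,d)$ of an infinite play form its *path*. The play is *$\mathcal A$-accepting* if the priorities of its $\mathcal A$-states form an even sequence. Eve wins if the play is not $\mathcal A$-accepting or its path is in $W(\mathcal S)$. This is a disjunction of two parity conditions on positions, hence a Rabin condition.

**Lemma 2.** *Eve wins $G(\mathcal A,\mathcal S)$ if and only if $L(\mathcal A)\subseteq L(\mathcal S)$.*

*Proof.* Suppose Eve wins, and let $\rho$ be an accepting run of $\mathcal A$ on a tree $t$. In the game of $\mathcal S$ on $t$, Eve follows her winning strategy, pretending that at each node Adam has chosen the transition that $\rho$ uses there. The pretended play is $\mathcal A$-accepting, so its path is in $W(\mathcal S)$. Thus $t\in L(\mathcal S)$.

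Suppose Eve does not win. By (F1), Adam has a winning strategy. Against this strategy, a finite sequence of rounds is determined by its directions. Let $U\subseteq\{0,1\}^*$ be the prefix-closed set of direction sequences that occur. After $u\in U$, the strategy chooses some transition $(q,a,q_0,q_1)$, and we put $t(u)=a$ and $\rho(u)=q$. At each child $ud\notin U$, we attach a tree accepted from $q_d$ together with its accepting run. Such a tree exists because $\mathcal A$ is trim.

This defines a tree $t$ and a run $\rho$ on it. A branch that stays in $U$ comes from a play won by Adam, which is $\mathcal A$-accepting. Every other branch enters an attached accepting run. Hence $t\in L(\mathcal A)$.

In the game of $\mathcal S$ on $t$, let Adam choose directions by the same strategy. The play stays in $U$, so its path is that of a play of $G(\mathcal A,\mathcal S)$ won by Adam. This path is not in $W(\mathcal S)$. Hence $t\notin L(\mathcal S)$. ∎

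## 4. Finite $C$: the automata read the separator

An *alternating automaton* reading machines with outputs in a finite set $\Gamma$ has a finite set $P$ of states, an initial state $p_I$, a Rabin condition on $P$, and a formula $\theta(p,\gamma)$ for each $p\in P$ and $\gamma\in\Gamma$. Each formula is a possibly empty conjunction of *clauses*. A clause is a nonempty disjunction of *atoms* $\langle x,p'\rangle$ with $x\in X$ and $p'\in P$.

The acceptance game on a machine starts at $(s_I,p_I)$. At $(s,p)$, Adam chooses a clause of $\theta(p,\lambda(s))$, Eve chooses an atom $\langle x,p'\rangle$ of that clause, and play moves to $(s\cdot x,p')$. Eve wins an infinite play if its $P$-states satisfy the Rabin condition. The machine is *accepted* if she has a winning strategy. This is the usual acceptance of the $X$-branching tree obtained by unfolding the machine.

The following emptiness theorem is classical; see Muller and Schupp [7]. Section 6 gives a complete proof.

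**Proposition 3.** *Consider an alternating automaton with $n$ states, $k$ pairs and a transition table of size $m\ge2$. One can decide in time $m^{\mathrm{poly}(n,k,|X|)}$ whether it accepts some machine. If it does, it accepts one with $2^{\mathrm{poly}(n,k)}$ states.*

Now let $C$ be finite. Put $M=\{\wedge\}$ for the deterministic problem and $M=\{\wedge,\vee\}$ for the game problem. The candidate separators are exactly the machines with outputs in
$$\Gamma=C\times M^\Sigma .$$

**Lemma 4.** *In time $2^{O(N)}$ one can construct an alternating automaton with $O(N^2)$ states and $O(N)$ pairs that accepts a candidate if and only if it is a separator.*

*Proof.* Define an alternating automaton $\mathcal A^*$ with states $Q\times C$ and initial state $(q_I,\min C)$. The second component only records the last priority read. The formulas use the candidate's mode as a Boolean connective:
$$
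\theta\big((q,e),(c,\mu)\big)\;=\bigwedge_{(q,a,q_0,q_1)\in\Delta}
\Big(\big\langle (a,0),(q_0,c)\big\rangle\;\;\mu(a)\;\;\big\langle (a,1),(q_1,c)\big\rangle\Big).
$$
Here $q$ is fixed and the conjunction ranges over all transitions from $q$. The Rabin condition says that the $\Omega$-priorities of the first components form an odd sequence or the second components form an even sequence. It needs at most $|Q|+|C|$ pairs.

The acceptance game of $\mathcal A^*$ on $\mathcal S$ is $G(\mathcal A,\mathcal S)$ with the last priority recorded. Indeed, choosing a clause amounts to choosing a transition and, if the mode is $\wedge$, a direction. If the mode is $\vee$, Eve chooses the direction by choosing an atom. By Lemma 2, $\mathcal A^*$ accepts $\mathcal S$ if and only if $L(\mathcal A)\subseteq L(\mathcal S)$.

Define $\mathcal B^*$ from $\mathcal B$ in the same way, with two changes: use the connective opposite to $\mu(a)$, and replace "even" by "odd" for the second components. Its acceptance game on $\mathcal S$ is $G(\mathcal B,\overline{\mathcal S})$. So it accepts $\mathcal S$ if and only if $L(\mathcal B)\cap L(\mathcal S)=\emptyset$.

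Finally, intersect the two automata. Take their disjoint union, keep all Rabin pairs, and add a new initial state whose formulas are the conjunctions of those of the two old initial states. The transition table has size $|\Gamma|\cdot\mathrm{poly}(N)=2^{O(N)}$. ∎

**Proof of Theorem 1 for finite $C$.** Apply Proposition 3 to the automaton of Lemma 4. The parameters $n$, $k$ and $|X|$ are polynomial in $N$, and $m=2^{O(N)}$. So both the running time and the number of states of the separator are $2^{\mathrm{poly}(N)}$. The separator uses at most $|C|\le N$ priorities. ∎

## 5. Unrestricted $C$: choosing the priorities in advance

Let $\mathcal D_{\mathcal A}$ be the deterministic parity automaton from (F2) that reads sequences of relations on $Q$ and accepts when some thread has an even sequence of $\Omega$-priorities. Let $C_{\mathcal A}$ be its set of priorities. This set has size $O(|Q|^2)$ and is computable in exponential time.

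**Lemma 5.** *Let $\mathcal S$ be a game automaton with $L(\mathcal A)\subseteq L(\mathcal S)$. There is a game automaton $\mathcal S'$ with priorities in $C_{\mathcal A}$ such that*
$$L(\mathcal A)\subseteq L(\mathcal S')\subseteq L(\mathcal S).$$
*If $\mathcal S$ is deterministic, so is $\mathcal S'$.*

*Proof.* By Lemma 2 and (F1), Eve has a positional winning strategy $\sigma$ in $G(\mathcal A,\mathcal S)$. We keep the modes of $\mathcal S$ and accept only the paths that $\sigma$ needs.

For a state $s$ and a letter $x=(a,d)\in X$, let $R(s,x)$ be the set of pairs $(q,q')$ such that some round consistent with $\sigma$, with label $a$ and direction $d$, leads from $(s,q)$ to $(s\cdot x,q')$. Suppose $\mathcal S$ passes through the states $s_0s_1\cdots$ on a word $w=x_0x_1\cdots$. Since $\sigma$ is positional, the threads of $R(s_0,x_0)R(s_1,x_1)\cdots$ are exactly the sequences of $\mathcal A$-states of the $\sigma$-plays with path $w$.

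The states of $\mathcal S'$ are the pairs $(s,y)$ of a state of $\mathcal S$ and a state of $\mathcal D_{\mathcal A}$, starting from the pair of initial states. The state $(s,y)$ has the modes of $s$ and the priority of $y$, and
$$(s,y)\cdot x=\big(s\cdot x,\;y\cdot R(s,x)\big).$$
By construction,
$$w\in W(\mathcal S')\iff w\text{ is the path of some $\mathcal A$-accepting $\sigma$-play}.\tag{1}$$

Since $\sigma$ is winning, (1) gives $W(\mathcal S')\subseteq W(\mathcal S)$. The two automata assign the same modes to the nodes of every tree, so $L(\mathcal S')\subseteq L(\mathcal S)$.

Also by (1), the strategy $\sigma$, ignoring the component $y$, wins $G(\mathcal A,\mathcal S')$. Lemma 2 gives $L(\mathcal A)\subseteq L(\mathcal S')$. ∎

**Proof of Theorem 1 for $C=\mathbb N$.** If $\mathcal S$ is a separator, so is $\mathcal S'$. Hence a separator of the required kind exists if and only if one exists with priorities in $C_{\mathcal A}$. Apply the finite case to $C_{\mathcal A}$, which enlarges the input only polynomially. ∎

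The size of $\mathcal S'$ plays no role here, because the finite case supplies a small separator.

## 6. Proof of the emptiness theorem

This is the standard argument, included for completeness.

*Proof of Proposition 3.* Let $\mathcal D$ be a deterministic parity automaton that reads sequences of relations on $P$ and accepts when *every* thread satisfies the Rabin condition. To obtain it, apply (F2) to the negated condition and add one to all priorities.

Consider the following parity game, which starts at the initial state of $\mathcal D$. At a state $y$, Builder chooses an output $\gamma\in\Gamma$ and relations $(R_x)_{x\in X}$ on $P$ such that
$$\text{for every }p\in P,\text{ each clause of }\theta(p,\gamma)\text{ has an atom }\langle x,p'\rangle\text{ with }(p,p')\in R_x.\tag{2}$$
Her opponent chooses $x\in X$, and play moves to $y\cdot R_x$. Builder wins if the resulting run of $\mathcal D$ is accepting.

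*If some machine is accepted, Builder wins.* By (F1), Eve has a positional winning strategy $\sigma$ in the acceptance game. Builder runs the machine on her opponent's letters. When it is in state $s$, she plays $\gamma=\lambda(s)$ and
$$R_x=\{(p,p') : \text{at }(s,p),\ \sigma\text{ answers some clause with }\langle x,p'\rangle\}.$$
This satisfies (2). Every thread of the resulting sequence of relations is the sequence of $P$-states of a $\sigma$-play, so it satisfies the Rabin condition. Thus $\mathcal D$ accepts.

*If Builder wins, a machine with the states of $\mathcal D$ is accepted.* Take a positional winning strategy, which plays $\gamma_y$ and $(R_{y,x})_{x\in X}$ at $y$. Define a machine that starts in the initial state of $\mathcal D$, outputs $\gamma_y$ at $y$, and moves from $y$ to $y\cdot R_{y,x}$ on the letter $x$. In the acceptance game, Eve answers each clause with an atom provided by (2). The $P$-states of any infinite play then form a thread of the sequence of relations in a play won by Builder. They therefore satisfy the Rabin condition.

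The parity game has at most $2^{\mathrm{poly}(n,k)}\cdot|\Gamma|\cdot2^{n^2|X|}$ positions and $O(nk)$ priorities, and $|\Gamma|\le m$. By (F2) and (F3), it can be built and solved within the stated time. ∎

This completes the proof of Theorem 1.

## 7. Comparison and credit

Both proofs rest on positional determinacy of Rabin games, determinisation of word automata, and parity games. They differ in what has to be built on top of these. Section numbers in the table refer to the arXiv version of [1].

| Task | In [1] | Here |
|---|---|---|
| Deterministic, finite $C$ | A game with selectors, with soundness and completeness proofs (§3) | Lemma 4 with $M=\{\wedge\}$ |
| Game, finite $C$ | A second game, with modes and two kinds of selectors (§6) | Lemma 4 with $M=\{\wedge,\vee\}$ |
| Deterministic, $C=\mathbb N$ | A third game, and path closures (§4) | Lemma 5 |
| Game, $C=\mathbb N$ | A fourth game, and generalised game automata (§5) | Lemma 5 |
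| Time and size bounds | Four analyses, one with an extra argument to avoid a doubly exponential determinisation (§7) | One application of Proposition 3 |

The saving has two sources. First, our only argument about input trees, Lemma 2, compares $\mathcal A$ with one *given* automaton. The search for that automaton is a generic emptiness test, in which the relations of Section 6 do the job of the selectors of [1]. Second, Lemma 5 has to bound only the priorities, so the unrestricted cases need no algorithm or size analysis of their own.

Several ideas come from earlier work.

- Treating a machine to be constructed as a tree read by an automaton is Rabin's approach to Church's problem [12]. Kupferman and Vardi [6] use alternation to handle information hidden from that machine. Here the hidden information is the run of $\mathcal A$ or $\mathcal B$.
- Lemma 2 is a variant of the standard disjointness game, which [1] also uses, and is closely related to guidability [2, 8]. I claim no novelty for it.
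- Obtaining an acceptance condition by determinising the paths that $\mathcal A$ can follow appears in the path closure of [10] and in [1, §5]. Lemma 5 applies this idea to an arbitrary automaton above $L(\mathcal A)$, which turns it into a reduction to finite $C$.
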